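\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\B{{\mathcal B}}

\title{A maximally stable decentralised medium access algorithm for multi-hop networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a decentralised medium access algorithm that is maximally stable in every finite multi-hop network. The interference graph, the routes and the order of service are arbitrary. A node uses only its own buffer, one counter and one bit of carrier sensing per slot, and there is no parameter to tune. The algorithm combines queue-based CSMA with a local regulator. We show that maximal stability fails without the regulator, and that the same regulator extends the single-hop stability conditions of other algorithms to arbitrary routing.
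\end{abstract}

\section{Introduction}

Wireless transmitters share one medium, and two that are close to each other cannot use it at the same time. This is described by an interference graph, whose nodes are transmitter-receiver pairs and whose edges join pairs in conflict. A medium access algorithm has to select an independent set of this graph in every time slot. In a single-hop network a message needs one transmission. In a multi-hop network it is relayed from node to node, so the decisions of one node shape the traffic seen by the others.

An algorithm is \emph{maximally stable} if it keeps the queues stochastically stable whenever the vector of loads lies strictly inside the convex hull of the independent sets. BackPressure \cite{TE} and the proportional scheduler \cite{BDW17} have this property in multi-hop networks, but both solve a network-wide optimisation problem in every slot. We ask whether the same guarantee is available to nodes that exchange no control information and know nothing about the network or its traffic.

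For single-hop networks it is. Following the work on adaptive CSMA (Carrier Sense Multiple Access) in \cite{JW,RSS,ShSh}, Shah, Shin and Tetali \cite{SST} obtained a maximally stable algorithm in which a node estimates the weights of its neighbours by listening to them.

Multi-hop networks are harder. A node that has been kept waiting sends its backlog downstream in a burst. The burst keeps other nodes waiting, and the resulting oscillations may grow \cite{RS}. Even the centralised MaxWeight rule, applied to the queue lengths, is not maximally stable \cite{BDW21}. Shneer and Stolyar \cite{SS}, whose paper is our starting point, studied a decentralised protocol based on random priorities. They proved multi-hop stability for regular graphs with equal arrival rates and random-walk routing, in a region that is in general smaller than the maximal one, and raised the question of more general networks.

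The known decentralised schemes that aim at the whole region use extra information or extra assumptions. The multi-hop CSMA algorithms of \cite{JW,GJS} use backlogs at the next hop, and the result of \cite{GJS} also takes the largest queue in the network to be known. Liu, Ekici and Ying \cite{LEY} avoid back-pressure by placing per-flow regulators, driven by estimated arrival rates, in front of a MaxWeight scheduler. Ji, Joo and Shroff \cite{JJS} dispense with per-flow information. These last two schemes can be combined with CSMA and are the closest to ours. In \cite{JJS} the estimated rates are multiplied by $1+\epsilon$, where $\epsilon$ must be smaller than the spare capacity of the network. Messages are served according to their hop counts, unless the flows form no loops. The CSMA version is analysed under a time-scale separation assumption, which takes the schedule to be always in equilibrium.

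We prove that one fixed algorithm, with no message passing, is maximally stable in all finite multi-hop networks. The result concerns the actual time-homogeneous Markov chain, with no separation of time scales. To our knowledge it is the first result of this kind.

The algorithm has two parts. The first is the access rule of \cite{SST} with the estimation of neighbours' weights removed. We show that this rule alone is unstable in a six-node network with feasible loads. The second part is a regulator. Arriving messages are kept in a store, and one of them is released for transmission with probability $X/W$, where $X$ is the size of the store and $W$ is a counter called the window. A congested node releases nothing and increases $W$ by one instead. To first order, this changes $X/W$ by the same mean amount as an attempted release. Waiting therefore never entitles a node to a burst. The backlog is cleared later, by reducing $W$ at a rate that vanishes as $W$ grows and so eventually fits into any spare capacity.

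Stabilisation by regulators goes back to Humes \cite{Hu} and was used in wireless networks in \cite{WSP,LEY}. Smoothing traffic by random delays is also classical \cite{LMR,Ke}. The new ingredients here are the rule for the window and its analysis. They apply to any access algorithm with a certain single-hop property, including MaxWeight and the protocol of \cite{SS}.

Section~\ref{sec:model} describes the model and the algorithm, and Section~\ref{sec:results} states the results. Section~\ref{sec:fluid} fixes our conventions on fluid limits. We treat access algorithms in Section~\ref{sec:access}, the regulator in Section~\ref{sec:reg} and the unstable example in Section~\ref{sec:unstable}. Section~\ref{sec:open} lists open problems.

{\bf Basic notation.} Vectors are written $\bar y=(y_i)$, with $\|\bar y\|=\sum_i|y_i|$. Inequalities between vectors, including strict ones, hold in every component. For a random variable, $\|\cdot\|_p$ is the $L^p$ norm. We write $I(\cdot)$ for an indicator and $o_P(a_r)$ for a term whose ratio to $a_r$ tends to $0$ in probability. Logarithms are natural. Constants $C$ may change from line to line and do not depend on the initial state.

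\section{Model and notation} \label{sec:model}

{\bf The network.} The interference graph is finite and undirected, with $N$ nodes. Let $\I$ be the family of its independent sets, identified with their indicator vectors, and let $\Lambda$ be the convex hull of $\I$. Time is slotted, and a transmission takes one slot.

Messages belong to finitely many classes, and class $c$ is located at node $i(c)$. In slot $k$, $\xi_c(k)$ messages of class $c$ arrive from outside. These variables are independent, their laws do not depend on $k$, and
$$
\E\xi_c(k)=\lambda_c\ge0,\qquad \E\xi_c(k)^p<\infty\quad\text{for some }p>1 .
$$
After a successful transmission, a message of class $l$ becomes a message of class $c$ with probability $P_{lc}$, and leaves with the remaining probability. The matrix $P$ has spectral radius less than $1$. This covers fixed routes, random routing, and messages that need several transmissions at one node.

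If a quantity is indexed by classes, the same symbol with a node index denotes its sum over the classes at that node. The equations $\rho_c=\lambda_c+\sum_l\rho_lP_{lc}$ thus define the vector of node loads $\bar\rho=(\rho_i)$.

Node $i$ has a queue, of length $Y_i(k)$ at the start of slot $k$. An \emph{access algorithm} has finitely many internal states. Given its internal state and $\bar Y(k)$, it chooses, possibly at random, its next internal state and a set $\bar\eta(k)\in\I$ of nodes with non-empty queues. Each of these nodes successfully transmits one message. The message may be selected by any rule depending on the current state of the network, which includes the classes of the queued messages in their order of joining. FIFO, LIFO and class priorities are examples.

\medskip
{\bf The CSMA rule.} At the end of a slot, each node learns whether at least one of its neighbours transmitted. A transmission is successful if none did. In slot $k$ the nodes act independently, as follows.
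\begin{enumerate}
\item[(A1)] Node $i$ is silent if $Y_i(k)=0$ or if a neighbour transmitted in slot $k-1$.
\item[(A2)] Otherwise, it transmits with probability $1-1/\log(Y_i(k)+3)$ if it transmitted in slot $k-1$, and with probability $1/2$ if it did not.
\end{enumerate}
This is an access algorithm whose internal state is the set of nodes that transmitted in the previous slot. A successful node silences its neighbours in the next slot, so it succeeds again unless it stops.

\medskip
{\bf The regulator.} In an \emph{unregulated} network, messages arriving at a node join its queue. In a \emph{regulated} network they first enter its \emph{store}, whether they come from outside or are routed. Let $X_c(k)$ be the number of stored messages of class $c$. Node $i$ also keeps a positive integer $W_i(k)$, its \emph{window}. Put
$$
h(w)=1+\log w,\qquad \beta(w)=\frac1{1+\log h(w)},\qquad w\ge1 .
$$
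In slot $k$, node $i$ does the following, independently of the access decisions.
\begin{enumerate}
\item[(R1)] If $Y_i(k)\ge h(W_i(k))$, the node is \emph{congested}. It releases nothing and sets $\widetilde W=W_i(k)+1$.
\item[(R2)] Otherwise, with probability $X_i(k)/W_i(k)$, it releases one stored message, chosen uniformly. Independently, with probability $\beta(W_i(k))$ it makes a \emph{decrement} and sets $\widetilde W=W_i(k)-1$. If it makes no decrement, $\widetilde W=W_i(k)$.
\item[(R3)] At the end of the slot the released message joins the queue, arriving messages enter the store, and $W_i(k+1)=\max\{\widetilde W,\,X_i(k+1),\,1\}$.
\end{enumerate}
These rules preserve the inequalities
\begin{equation}\label{eq:inv}
X_i\le W_i,\qquad Y_i\le 3+\log W_i .
\end{equation}
For the second one, note that at a congested node the queue cannot grow and the window cannot shrink. At any other node $Y_i(k+1)<2+\log W_i(k)$ and $W_i(k+1)\ge W_i(k)/2$. The state space consists of all states satisfying \eqref{eq:inv}.

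With or without regulators, the network is a time-homogeneous countable Markov chain. We call it \emph{stochastically stable} if there is a finite set of states such that, from every initial state, the first positive time of a visit to this set has finite mean. For an irreducible chain this is positive recurrence.

\section{Main results} \label{sec:results}

\subsection{Maximal stability}

Long-run transmission rates always belong to $\Lambda$, so no algorithm can be stable when $\bar\rho\notin\Lambda$.

\begin{theorem}\label{thm:main}
Consider a regulated network using the CSMA rule. If $\bar\rho<\bar\mu$ for some $\bar\mu\in\Lambda$, then the network is stochastically stable. In stationarity, the total number of messages has a finite moment of every order $q\in(0,p-1)$.
\end{theorem}

Here $\lambda_c<1$ for all $c$, so slots without exogenous arrivals have positive probability. The empty and silent state with all windows equal to $1$ is therefore accessible from every state, and it is aperiodic. Hence the stationary distribution is unique, and the chain converges to it from any initial state. For Bernoulli or Poisson arrivals all stationary moments are finite.

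The regulator cannot be omitted. Take six nodes $a,a_1,a_2,b,b_1,b_2$, with one class at each, and the four edges $ab_1$, $ab_2$, $ba_1$, $ba_2$. Node $a$ has Bernoulli arrivals of rate $1/8$ and forwards each message to $a_1$ or $a_2$ with equal probabilities. A message transmitted at $a_j$ leaves with probability $1/12$ and otherwise returns to $a_j$. Nodes $b,b_1,b_2$ handle a second stream in the same way. The loads are $1/8$ at $a$ and $b$, and $3/4$ elsewhere. As $1/8+3/4<1$, they satisfy the condition of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unstable}
Without regulators, this network is not stochastically stable under the CSMA rule.
\end{theorem}

Theorem~\ref{thm:unstable} is proved in Section~\ref{sec:unstable}.

\subsection{From single-hop to multi-hop networks}

Theorem~\ref{thm:main} is a case of a general reduction. By a \emph{single-hop system} we mean an access algorithm acting on queues
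$$
Y_i(k+1)=Y_i(k)-\eta_i(k)+\alpha_i(k),\qquad \alpha_i(k)\in\{0,1\}.
$$
The inputs $\alpha_i(k)$ may depend on the past. We write $\F_k$ for a $\sigma$-algebra containing everything that happened before slot $k$. Given $\F_k$, the decision of the algorithm in slot $k$ has its prescribed law.

\begin{definition}\label{def:drain}
An access algorithm \emph{drains at} $\bar\nu\in(0,1)^N$ if there is $t_0<\infty$ with the following property. Take any sequence of single-hop systems, indexed by $r\to\infty$, in which $\|\bar Y(0)\|\le r$ and, for all $i$ and $k$,
\begin{equation}\label{eq:input}
\P(\alpha_i(k)=1\mid\F_k)\le\nu_i\quad\text{whenever}\quad Y_i(k)\ge2\log r .
\end{equation}
Then $\|\bar Y(\lfloor rt\rfloor)\|=o_P(r)$ for every $t\ge t_0$.
\end{definition}

\begin{theorem}\label{thm:red}
If an access algorithm drains at some $\bar\nu>\bar\rho$, then the regulated network using it is stochastically stable. Under every stationary distribution, the total number of messages has a finite moment of every order $q\in(0,p-1)$.
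\end{theorem}

We prove this in Section~\ref{sec:reg} and apply it to three algorithms. The first is the CSMA rule. The second is MaxWeight, which maximises $\sum_iY_i\eta_i$ over $\I$. The third is the random-priority protocol of \cite{SS}, under which node $i$ transmits with probability
$$
\varphi_i(\bar Y)=\frac{Y_i}{\sum_{j\in\mathcal N_i}Y_j}.
$$
Here $\mathcal N_i$ consists of $i$ and its neighbours, and $0/0=0$.

\begin{lemma}\label{lem:drain}
Let $\bar\nu\in(0,1)^N$. The CSMA rule and MaxWeight drain at $\bar\nu$ if $\bar\nu<\bar\mu$ for some $\bar\mu\in\Lambda$. The random-priority protocol drains at $\bar\nu$ if $\bar\nu<\bar\varphi(\bar x)$ for some $\bar x>0$.
\end{lemma}

The lemma is proved in Section~\ref{sec:access}. Choosing $\bar\rho<\bar\nu<\bar\mu$ and applying Theorem~\ref{thm:red} gives Theorem~\ref{thm:main}. The next statement follows in the same way.

\begin{corollary}\label{cor}
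For any graph, routing and order of service, the regulated network is stochastically stable under MaxWeight if $\bar\rho<\bar\mu$ for some $\bar\mu\in\Lambda$. It is stochastically stable under the random-priority protocol if $\bar\rho<\bar\varphi(\bar x)$ for some $\bar x>0$.
\end{corollary}

\begin{remark}
The last condition is the single-hop condition of \cite[Theorem 1]{SS}, applied to the loads. On a circle it holds whenever all loads are below $1/3$, whatever the routing. The corollary makes no claim about the unregulated protocol.
\end{remark}

\section{Fluid limits} \label{sec:fluid}

We use fluid limits \cite{RS,Dai} in the following form. Given a sequence of systems indexed by $r\to\infty$, placed on one probability space, the \emph{scaled} version of a process $G(k)$ is $G(\lfloor rt\rfloor)/r$. Limits of scaled processes are denoted by lower-case letters.

Call a process \emph{negligible} if its scaled version tends to $0$ in probability, uniformly on compact sets. Centred cumulative exogenous arrivals are negligible by the law of large numbers. Martingales that start at $0$ and have uniformly bounded increments are negligible by Doob's inequality. This applies to the cumulative numbers of releases, transmissions and routed messages, each minus the sum of its conditional means.

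Each argument below involves countably many error terms that vanish in probability. Every subsequence has a further subsequence along which they all vanish almost surely. Fix such a realisation. Our processes have one-slot increments bounded by a constant plus the number of exogenous arrivals. By the Arzel\`a--Ascoli theorem, their scaled increments converge along a further subsequence to Lipschitz functions, uniformly on compact sets. We also let the scaled initial values converge, possibly to infinite limits. Any limit obtained in this way is a \emph{fluid sample path} (FSP). To prove a convergence in probability, it is enough to verify it along the sequences of realisations that produce FSPs.

Statements about derivatives of an FSP are meant for almost all $t$. Recall that a Lipschitz function has zero derivative almost everywhere on its zero set.

\section{Access algorithms: Proof of Lemma \ref{lem:drain}} \label{sec:access}

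\subsection{The weight of the CSMA schedule}

Put $f(y)=\log\log(y+3)$ and $L=\log\log r$, and define the deficit
$$
\Delta(k)=\max_{\sigma\in\I}\sum_if(Y_i(k))\sigma_i-\sum_if(Y_i(k))\eta_i(k)\ \ge0 .
$$
The deficit is small on average, however the queues are fed. As in \cite{SST}, the reason is that the schedule is close to a product-form distribution. We compare probability flows across cuts, so no mixing estimate is needed.

\begin{lemma}\label{lem:mw}
Consider a sequence of systems using the CSMA rule, in which $\|\bar Y(0)\|\le Cr$ and every queue changes by at most $1$ per slot. Then, for every $t>0$,
$$
\E\sum_{k<rt}\Delta(k)=O(r\log L)=o(rL).
$$
\end{lemma}

{\bf Proof of Lemma \ref{lem:mw}.} Let $r$ be large and split time into blocks of $n=\lceil(3\log r)^N\rceil$ slots. In the blocks that meet $[0,rt]$, all queues are at most $r^2$. Condition on the past at the start of such a block, and number its slots from $0$. It suffices to show that $n^{-1}\sum_{k<n}\E\Delta(k)\le C\log L$.

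Call node $i$ \emph{heavy} if $Y_i(0)\ge2n$, and \emph{light} otherwise. Put $\theta_i=f(Y_i(0))$ and $\theta(\sigma)=\sum_{i\in\sigma}\theta_i$. In slots $0,\dots,n$ a heavy queue stays within a factor $2$ of its initial length. Hence the probability that a successful heavy node stops lies in $[e^{-\theta_i}/2,\,2e^{-\theta_i}]$, and is at most $1/2$. A light queue never exceeds $3n$, so a successful light node stops with probability at least $1/\log(3n+3)$. Any node that was not successful is silent in the next slot with probability at least $1/2$.

Let $\sigma(k)$ be the set of heavy nodes that succeed in slot $k$. For independent sets $\sigma,\sigma'$ of heavy nodes put
$$
\pi(\sigma)=\frac1n\sum_{k<n}\P(\sigma(k)=\sigma),\qquad
Q(\sigma,\sigma')=\frac1n\sum_{k<n}\P(\sigma(k)=\sigma,\ \sigma(k+1)=\sigma').
$$
Call $\sigma$ and $\sigma'$ \emph{compatible} if their union is independent. By (A1), $Q$ vanishes on all other pairs. We claim that for compatible pairs, with $\kappa=(2\log(3n+3))^{-N}$,
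\begin{equation}\label{eq:flow}
\kappa\,\pi(\sigma)e^{-\theta(\sigma\setminus\sigma')}-\frac1n\ \le\ Q(\sigma,\sigma')\ \le\ 2^N\pi(\sigma)e^{-\theta(\sigma\setminus\sigma')}.
\end{equation}
The upper bound holds because every node of $\sigma\setminus\sigma'$ has to stop. For the lower bound, condition on any past with $\sigma(k)=\sigma$, where $k\le n-2$. With probability at least $(\log(3n+3))^{-N}$, the set of all nodes transmitting in slot $k+1$ is exactly $\sigma$. No node of $\sigma'$ is then silenced by (A1). So the set transmitting in slot $k+2$ is exactly $\sigma'$ with conditional probability at least $2^{-N}e^{-\theta(\sigma\setminus\sigma')}$. Summing over $k\le n-2$ gives \eqref{eq:flow}.

Put $g(\sigma)=\pi(\sigma)e^{-\theta(\sigma)}$, so that
$$
\pi(\sigma)e^{-\theta(\sigma\setminus\sigma')}=g(\sigma)e^{\theta(\sigma\cap\sigma')}.
$$
The last factor is symmetric in $\sigma$ and $\sigma'$. List the $m\le2^N$ independent sets of heavy nodes so that the values of $g$ satisfy $g_1\ge\dots\ge g_m$. Fix $j<m$ and let $\mathcal A$ consist of the first $j$ sets. Let $K$ be the sum of $e^{\theta(\sigma\cap\sigma')}$ over compatible pairs with $\sigma\in\mathcal A$ and $\sigma'\notin\mathcal A$. The empty set is compatible with every set, so $K\ge1$.

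The numbers of exits from $\mathcal A$ and of entrances to it differ by at most one. Therefore \eqref{eq:flow} gives
$$
\kappa g_jK-4^N/n\le2^Ng_{j+1}K+1/n .
$$
It follows that $g_j+1/n\le A(g_{j+1}+1/n)$, where $A=3\cdot4^N/\kappa$.

Let $\theta^*$ be the largest value of $\theta(\sigma)$ over these $m$ sets. Then $g_m\le e^{-\theta^*}$, and $e^{\theta^*}\le(\log(r^2+3))^N\le n$. Hence $g_1\le2A^{m}e^{-\theta^*}$. By Jensen's inequality,
$$
\sum_\sigma\pi(\sigma)(\theta^*-\theta(\sigma))\le\log\sum_\sigma g(\sigma)e^{\theta^*}\le\log(2mA^m)\le C\log L,
$$
because $\log(3n+3)\le CL$. Finally,
$$
\Delta(k)\le\theta^*-\theta(\sigma(k))+2N\log2+Nf(3n),
$$
and $f(3n)\le C\log L$. \qed

\subsection{Draining}

{\bf The CSMA rule.} Choose $\delta>0$ with $\nu_i+\delta\le\mu_i$ for all $i$, and fix $t\ge t_0=2/\delta$. Following \cite{ShSh,SST}, consider
$$
V(k)=\sum_i\int_0^{Y_i(k)}f(y)\,dy .
$$
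Since $\bar\mu\in\Lambda$, we have $\sum_if(Y_i(k))\eta_i(k)\ge\sum_if(Y_i(k))\mu_i-\Delta(k)$. Using \eqref{eq:input} and $0\le f'\le1$, we get
\begin{align*}
V(k+1)-V(k)\le{}&-\delta\sum_if(Y_i(k))+\Delta(k)+N\bigl(1+f(2\log r)\bigr)\\
&+\sum_if(Y_i(k))\bigl(\alpha_i(k)-\E[\alpha_i(k)\mid\F_k]\bigr).
\end{align*}
The sums of the last three terms over subintervals of $[0,rt]$ are $o_P(rL)$, uniformly in the subinterval. This follows from Lemma~\ref{lem:mw}, from $f(2\log r)=o(L)$ and from Doob's inequality, respectively.

Also, $f(y)/L\to1$ uniformly for $\sqrt r\le y\le r(1+t)$. Hence $V(k)/L=\|\bar Y(k)\|+o(r)$ uniformly for $k\le rt$. With $k_2=\lfloor rt\rfloor$, we obtain, uniformly in $k_1\le k_2$,
$$
\|\bar Y(k_2)\|\le\|\bar Y(k_1)\|-\frac\delta L\sum_{k=k_1}^{k_2-1}\sum_if(Y_i(k))+o_P(r).
$$
If all queues are at most $\sqrt r$ at some time $k_1\le k_2$, the right-hand side is at most $N\sqrt r+o_P(r)$. Otherwise $\sum_if(Y_i(k))\ge L/2$ throughout, and $k_1=0$ gives the bound $r-\delta k_2/2+o_P(r)$. In both cases $\|\bar Y(k_2)\|=o_P(r)$.

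\medskip
{\bf The other two algorithms.} In an FSP, let $s_i$ be the transmission rate of node $i$. By \eqref{eq:input}, $y_i'\le\nu_i-s_i$ whenever $y_i>0$.

Under MaxWeight, $\sum_iy_is_i=\max_{\sigma\in\I}\sum_iy_i\sigma_i\ge\sum_iy_i\mu_i$. Thus $(\frac12\sum_iy_i^2)'\le-\delta\|\bar y\|$, with $\delta$ as above. The Euclidean norm of $\bar y$ decreases at rate at least $\delta$ whenever it is positive.

Under the random-priority protocol, $s_i=\varphi_i(\bar y)$ whenever $y_i>0$. We use the function $M=\max_iy_i/x_i$ from \cite[Section 5.2]{SS}. If $M>0$ and $i$ attains the maximum, then $y_j\le Mx_j$ for all $j$, so $\varphi_i(\bar y)\ge\varphi_i(\bar x)$. Hence
$$
M'=y_i'/x_i\le-\min_j\,(\varphi_j(\bar x)-\nu_j)/x_j<0 .
$$
In both cases all FSPs vanish from a common finite time onwards. \qed

\section{Regulated networks: Proof of Theorem \ref{thm:red}} \label{sec:reg}

Choose $\varepsilon>0$ so small that the solution of
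\begin{equation}\label{eq:gamma}
\gamma_c=\lambda_c+\varepsilon+\sum_l\gamma_lP_{lc}
\end{equation}
satisfies $\gamma_i<\nu_i<1$ at every node. Define
$$
Z_c=X_c-\gamma_cW_{i(c)},\qquad H=\sum_cZ_c^++\|\bar Y\| .
$$
Thus $Z_c>0$ means that class $c$ is released at a rate above $\gamma_c$ when its node is not congested. The function $H$ ignores a large store if the window is correspondingly large. We first show that $H$ returns quickly to a bounded range, \emph{uniformly in the windows}. We then show that large windows decrease between these returns.

Put $\zeta(k)=\sum_c\xi_c(k)+3N$. These variables are i.i.d. and belong to $L^p$. In one slot at most $N$ messages are routed, at most $N$ are released, and each window falls by at most $1$. Therefore
\begin{equation}\label{eq:step}
H(k+1)\le H(k)+\zeta(k),\qquad |W_i(k+1)-W_i(k)|\le\zeta(k).
\end{equation}

\subsection{FSP properties}

Take any sequence of initial states with $H(0)=r\to\infty$. We begin with two error terms, which are included in the construction of FSPs.

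First,
\begin{equation}\label{eq:yzero}
\|\bar Y(\lfloor rt\rfloor)\|=o_P(r)\quad\text{for every }t\ge t_0 .
\end{equation}
Indeed, suppose that $H(k)\le r^{3/2}$ and $Y_i(k)\ge2\log r$. By \eqref{eq:inv}, $W_i(k)\ge e^{-3}r^2$. For large $r$, the probability of a release at node $i$ is then at most
$$
\frac{X_i(k)}{W_i(k)}\le\gamma_i+\frac{H(k)}{W_i(k)}\le\gamma_i+e^3r^{-1/2}\le\nu_i .
$$
If we switch off all releases once $H$ exceeds $r^{3/2}$, the queues therefore form a single-hop system satisfying \eqref{eq:input}. By \eqref{eq:step}, the probability that this switch occurs by time $rt$ tends to $0$. Definition~\ref{def:drain} now gives \eqref{eq:yzero}. Using it for rational $t$, we have $\bar y=0$ on $[t_0,\infty)$ in every FSP.

Second, let $S_i(k)$ count the decrements made by node $i$ before slot $k$ while $W_i>\sqrt r$. This process is negligible, because $\E S_i(\lfloor rt\rfloor)\le rt\beta(\sqrt r)=o(r)$.

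Let $u_c$ be the limit of the scaled cumulative releases of class $c$, and $w_i$ the limit of the scaled process $W_i(k)-W_i(0)$. The limit $z_c$ of the scaled $Z_c$ is either Lipschitz or identically $-\infty$. Put
$$
e_c=u_c'+\gamma_cw_{i(c)}'-\gamma_c .
$$

\begin{lemma}\label{lem:fsp}
Every FSP has the following properties at almost all $t>t_0$:
\begin{enumerate}
\item[(a)] $w_i'\ge0$ for all $i$, and hence $u_c'-\gamma_c\le e_c$ for all $c$;
\item[(b)] if $z_c>0$, then $e_c\ge0$;
\item[(c)] if $z_c<0$, then $u_c'\le\gamma_c$;
\item[(d)] if $z_c$ is finite, then $z_c'=-\varepsilon+\sum_lP_{lc}(u_l'-\gamma_l)-e_c$.
\end{enumerate}
\end{lemma}

{\bf Proof of Lemma \ref{lem:fsp}.} (a) The process $\max\{W_i,\sqrt r\}$ differs from $W_i$ by at most $\sqrt r$. It decreases only in the slots counted by $S_i$, and then by at most $1$.

(b) Let $i=i(c)$. For large $r$ and $k/r$ near $t$ we have $Z_c(k)>\sqrt r$. Hence $W_i(k)\ge X_c(k)>\sqrt r$ and $X_c(k)/W_i(k)>\gamma_c$. Let $\hat u(k)$ be the conditional probability of releasing a message of class $c$ in slot $k$. At a congested node the window grows by at least $1$. At any other node $\hat u(k)>\gamma_c$, and the window can fall only by a decrement. In both cases
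$$
\hat u(k)+\gamma_c\bigl(W_i(k+1)-W_i(k)\bigr)\ge\gamma_c-\gamma_c\bigl(S_i(k+1)-S_i(k)\bigr).
$$
Summing over $k$ and passing to the limit proves (b).

(c) For large $r$ and $k/r$ near $t$, we have $\hat u(k)\le X_c(k)/W_{i(c)}(k)<\gamma_c$.

(d) After $t_0$ the queues vanish, so each class $l$ is transmitted at rate $u_l'$, whatever the order of service. Thus
$$
z_c'=\lambda_c+\sum_lP_{lc}u_l'-u_c'-\gamma_cw_{i(c)}',
$$
and (d) follows from \eqref{eq:gamma}. \qed

\begin{lemma}\label{lem:contr}
There are constants $T$ and $H_0\ge1$ such that, for every initial state with $H(0)>H_0$,
$$
\bigl\|H(\lceil TH(0)\rceil)\bigr\|_p\le H(0)/2 .
$$
\end{lemma}

{\bf Proof of Lemma \ref{lem:contr}.} Consider an FSP and, at almost every $t>t_0$, the set
$$
\mathcal S=\{c:\ z_c\ge0,\ e_c\ge0\}.
$$
By (b), it contains every class with $z_c>0$. Its other members have $z_c=0$, and so $z_c'=0$. If $l\notin\mathcal S$, then $z_l<0$ or $e_l<0$, and $u_l'\le\gamma_l$ by (c) or (a). Using (d) and (a), we obtain
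$$
\Bigl(\sum_cz_c^+\Bigr)'=\sum_{c\in\mathcal S}z_c'
\le-\varepsilon|\mathcal S|+\sum_{l\in\mathcal S}e_l\sum_{c\in\mathcal S}P_{lc}-\sum_{c\in\mathcal S}e_c\le-\varepsilon|\mathcal S| .
$$
So after $t_0$ the sum $\sum_cz_c^+$ decreases at rate at least $\varepsilon$ whenever it is positive. By \eqref{eq:step}, its value at $t_0$ is at most $1+t_0\E\zeta(0)$. It therefore vanishes at
$$
T=t_0+(1+t_0\E\zeta(0))/\varepsilon .
$$

We have shown that $H(\lceil rT\rceil)/r\to0$ in probability along every sequence of initial states with $H(0)=r\to\infty$. These ratios are bounded by $1+r^{-1}\sum_{k<\lceil rT\rceil}\zeta(k)$, whose $p$-th powers are uniformly integrable by the law of large numbers in $L^p$. The convergence therefore holds in $L^p$. Since the sequence of states was arbitrary, the lemma follows. \qed

\subsection{Return times}

Let $\B$ be the set of states with $H\le H_0$. This set is infinite. Let $\tau$ be the first time $k\ge1$ at which the chain is in $\B$, and put $J=\sum_{k<\tau}\zeta(k)$. By \eqref{eq:step},
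\begin{equation}\label{eq:exc}
1\le\tau\le J,\qquad H(k)\le H(0)+J,\qquad|W_i(k)-W_i(0)|\le J\quad\text{for }k\le\tau .
\end{equation}
The next step follows the approach of Dai and Meyn \cite{DM}.

\begin{lemma}\label{lem:return}
For every initial state, $\|J\|_p\le C(1+H(0))$.
\end{lemma}

{\bf Proof of Lemma \ref{lem:return}.} Put $k_0=1$ and $k_{j+1}=k_j+\lceil TH(k_j)\rceil$. Let $j^*$ be the first $j$ with $H(k_j)\le H_0$, and put $G_j=H(k_j)I(j<j^*)$. We have $\|G_0\|_p\le H(0)+\|\zeta(0)\|_p$. Lemma~\ref{lem:contr} and the strong Markov property give $\|G_{j+1}\|_p\le\|G_j\|_p/2$. Moreover,
$$
J\le\zeta(0)+\sum_{j\ge0}I(j<j^*)\sum_{k=k_j}^{k_{j+1}-1}\zeta(k).
$$
Given $\F_{k_j}$, the $j$-th term is a sum of a known number of copies of $\zeta(0)$, and this number is at most $(T+1)G_j$. Its $L^p$ norm is therefore at most $(T+1)\|\zeta(0)\|_p\|G_j\|_p$. Summing over $j$ completes the proof. \qed

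\subsection{Stability}

Start the chain in $\B$, so that $\E J^p\le C$. Fix a node $i$ and write $w=W_i(0)$. Suppose first that $w>2$ is large enough for
$$
H_0+h(w)/2<\min\{h(w/2),\ (1-\gamma_i)w/2\}.
$$
Node $i$ is then not congested in slot $0$. The indicator $\chi$ that it makes a decrement in this slot has mean $\beta(w)$.

On the event $J\le h(w)/2$, \eqref{eq:exc} gives $W_i(k)\ge w/2>1$ and $H(k)\le H_0+h(w)/2$ for all $k\le\tau$. Consequently, for these $k$,
$$
Y_i(k)\le H(k)<h(W_i(k)),\qquad X_i(k)\le\gamma_iW_i(k)+H(k)<W_i(k).
$$
Up to time $\tau$ the window thus changes only by decrements, and $W_i(\tau)\le w-\chi$. Off this event we still have $W_i(\tau)\le w+J$. Since $w^p-(w-1)^p\ge w^{p-1}$ and $J\ge1$,
$$
W_i(\tau)^p-w^p\le-\chi w^{p-1}+C(w^{p-1}J+J^p)\,I(J>h(w)/2).
$$
Taking expectations, and using $\E[J\,I(J>h(w)/2)]\le(2/h(w))^{p-1}\E J^p$, we get
$$
\E W_i(\tau)^p-w^p\le-w^{p-1}\bigl(\beta(w)-Ch(w)^{1-p}\bigr)+C .
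$$
By the choice of $\beta$, $h(w)^{1-p}=o(\beta(w))$ as $w\to\infty$. For bounded $w$, $\E W_i(\tau)^p$ is bounded by \eqref{eq:exc}. Summing over the nodes, we obtain, for every initial state in $\B$,
\begin{equation}\label{eq:drift}
\E\sum_iW_i(\tau)^p-\sum_iW_i(0)^p\le C-\frac12\sum_i\beta(W_i(0))W_i(0)^{p-1}.
\end{equation}

We use Foster's criterion in the following form \cite[Chapters 11 and 14]{MT}. Suppose that the one-step drift of a non-negative function of a countable chain is at most $C-g$, where $g\ge0$ has finite sublevel sets. Then the chain is stochastically stable, and $g$ has mean at most $C$ under every stationary distribution.

Here $\beta(w)w^{p-1}\to\infty$, and by \eqref{eq:inv} only finitely many states have all windows below a given bound. So \eqref{eq:drift} shows that the criterion applies to the chain observed at its visits to $\B$. By Lemma~\ref{lem:return}, $\B$ is reached in finite mean time from every state, and the conditional mean times between visits are uniformly bounded. The original chain is therefore stochastically stable.

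Let $\Pi$ be a stationary distribution and $0<q<p-1$. The normalised restriction of $\Pi$ to $\B$ is stationary for the observed chain. As $w^q\le C\beta(w)w^{p-1}$, it gives $W_i^q$ a finite mean. By Kac's formula and \eqref{eq:exc},
$$
\E_\Pi W_i^q=\sum_{x\in\B}\Pi(x)\,\E_x\sum_{k<\tau}W_i(k)^q
\le\sum_{x\in\B}\Pi(x)\,\E_x\bigl[J(W_i(0)+J)^q\bigr]<\infty,
$$
since $q+1<p$. By \eqref{eq:inv}, node $i$ holds at most $W_i+3+\log W_i$ messages. This proves Theorem~\ref{thm:red}. \qed

\section{An unregulated network: Proof of Theorem \ref{thm:unstable}} \label{sec:unstable}

The mechanism is that of Rybko and Stolyar \cite{RS}, with priorities produced by parallel queues; a related device is used in \cite{BDW21}. Two long queues at $a_1$ and $a_2$ together outweigh a queue at $b$ whose length is of the same order.

Consider FSPs with $\|\bar Y(0)\|\le Cr$. Let $d_i$ be the limit of the scaled cumulative successful transmissions of node $i$, and put
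$$
s_i=d_i',\qquad v_a=12\max(y_{a_1},y_{a_2}),\qquad v_b=12\max(y_{b_1},y_{b_2}).
$$

\begin{lemma}\label{lem:rs}
Every FSP has the following properties, and also those obtained by exchanging $a$ and $b$:
\begin{enumerate}
\item[(a)] if $y_{b_1}>0$ and $y_{b_2}>0$, then $s_a=0$;
\item[(b)] $|y_{b_1}-y_{b_2}|$ is non-increasing;
\item[(c)] if $y_a+v_b>0$, then $v_b'=6s_b+s_a-1$.
\end{enumerate}
\end{lemma}

{\bf Proof of Lemma \ref{lem:rs}.} Each queue changes by at most $1$ per slot. By Lemma~\ref{lem:mw}, the count of slots with $\Delta(k)>L/4$ is negligible, and we include it among the error terms. Call the other slots \emph{good}. The deficit is a sum of non-negative contributions from the two components of the graph, one of which is $\{a,b_1,b_2\}$. All weights $f(Y_i)$ are at most $(1+o(1))L$, and a queue with a positive fluid limit has weight $(1+o(1))L$.

In case (a), a success at $a$ gives a deficit of at least $(1-o(1))L$. It therefore cannot occur in a good slot.

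Now let $y_a+v_b>0$. In every good slot one of $a,b_1,b_2$ succeeds. If $b_1$ succeeds and $b_2$ does not, then $f(Y_{b_1})\ge L/2$ and $f(Y_{b_2})\le L/4$. The difference $\Gamma=Y_{b_1}-Y_{b_2}$ is then at least $e^{(\log r)^{1/2}}-e^{(\log r)^{1/4}}$, which is of larger order than $\log r$. The same holds for $-\Gamma$ if only $b_2$ succeeds.

Put $\psi(x)=(x^2+\log^2r)^{1/2}$, so that $|\psi'|\le1$ and $0\le\psi''\le1/\log r$. Given $\F_k$ and $\bar\eta(k)$, the mean increment of $\Gamma$ is $-(\eta_{b_1}-\eta_{b_2})/12$. In a good slot, the mean increment of $\psi(\Gamma)$ is therefore
$$
-\tfrac1{12}I(\eta_{b_1}\ne\eta_{b_2})+o(1).
$$
The corresponding martingale is negligible, and $|\psi(x)-|x||\le\log r$. Hence $|y_{b_1}-y_{b_2}|'=-s^*/12$, where $s^*$ is the rate of slots in which exactly one of $b_1,b_2$ succeeds. This proves (b), since $y_{b_1}\ne y_{b_2}$ implies $v_b>0$.

Finally, $v_b=6(y_{b_1}+y_{b_2})+6|y_{b_1}-y_{b_2}|$, so
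$$
v_b'=6s_b-(s_{b_1}+s_{b_2}+s^*)/2 .
$$
The subtracted term is the rate of slots in which at least one of $b_1,b_2$ succeeds, which is $1-s_a$. \qed

\medskip
Put $\delta=10^{-3}$. Say that a state has \emph{type $a$ and size $r$} if $Y_a=r$, $Y_b\le\delta r$, and the other four queues are at most $\delta r/12$. Type $b$ is defined symmetrically. Consider an FSP arising from states of type $a$ and size $r\to\infty$. By parts (a) and (b) of the lemma,
\begin{equation}\label{eq:block}
v_a>\delta\quad\text{implies}\quad s_b=0 .
\end{equation}
The pair $a_1,a_2$ loses messages at rate at most $1/6$, so
\begin{equation}\label{eq:lower}
v_a(t)\ge6\bigl(y_{a_1}(t)+y_{a_2}(t)\bigr)\ge6d_a(t)-t .
\end{equation}
By part (c), $x=y_a+v_b$ satisfies $x'=6s_b-7/8$ whenever it is positive.

Let $t_1\ge8/7$ be the first zero of $x$. For $t\le t_1$, part (c) gives
$$
0\le v_b(t)\le\delta+6d_b(t)+d_a(t)-t .
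$$
As $d_b(t)\le\delta+t/8$, we get $d_a(t)\ge t/4-7\delta$, and then $v_a(t)\ge t/2-42\delta$ by \eqref{eq:lower}. Thus $v_a>\delta$ for $86\delta<t\le t_1$. By \eqref{eq:block}, $d_b\le86\delta$ up to time $t_1$. It follows that $t_1\le\frac87(1+517\delta)<2$.

Let $t_2$ be the first time after $t_1$ at which $v_a=\delta$. Between $t_1$ and $t_2$ we have $s_b=0$. Hence $x=0$, $d_a(t)=1+t/8$ and, by part (c), $v_a'=-1/4$. Since $v_a(t_1)\le\delta+12d_a(t_1)\le\delta+15$, we have $t_2\le62$. On the other hand, \eqref{eq:lower} gives $\delta\ge6-t_2/4$, so $t_2\ge23$. At time $t_2$, therefore,
$$
y_a=v_b=0,\qquad v_a=\delta,\qquad y_b\ge23/8-86\delta>5/2 .
$$
Also $\|\bar y\|\ge\delta/12$ on $[0,t_2]$, because $y_a\ge1-86\delta$ up to time $86\delta$ and $v_a\ge\delta$ afterwards.

These conclusions hold for every FSP. So, for all large $r$, a chain started from a state of either type and size $r$ has probability at least $3/4$ of reaching a state of the other type and size at least $2r$ before $\|\bar Y\|$ falls below $\delta r/24$.

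Given a finite set of states, take $r$ so large that, in addition, $\|\bar Y\|<\delta r/24$ on this set. Start from a state of type $a$ and size $r$. With probability at least $(3/4)^n$, some queue reaches $2^nr$ before the set is visited. At least $2^{n-1}r$ further slots are then needed to visit it. The mean hitting time is thus at least $(3/2)^nr/2$ for every $n$, and so is infinite. \qed

\section{Open problems} \label{sec:open}

Our proof gives no useful bound on delays. The functions $f$, $h$ and $\beta$ were chosen to keep the argument short, and a window is exponential in the queue length that it permits. It would be valuable to know how small the delays of a decentralised maximally stable algorithm can be in a multi-hop network.

We assume slightly more than a first moment of the arrivals, whereas \cite{SS} needs only a finite mean. The extra moment is used because large windows shrink at a vanishing rate. We do not know whether one decentralised algorithm can be maximally stable for all arrival laws with finite mean.

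Finally, Lemma~\ref{lem:mw} relies on the graph being finite. On infinite graphs, such as the square lattice, we do not know whether the algorithm is even rate-stable in the sense of \cite{SS} for all loads bounded away from the boundary of the maximal region.

\end{document}
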